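\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:size}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\SES}{SES}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
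\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\splice}{\circledcirc}

\title{Delooping Yoneda Ext in Univalent Foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flaten proved in homotopy type theory (HoTT) that a short exact sequence of abelian groups induces a fibre sequence of $1$-types of extensions. We extend this to each degree, to both variables, and to every abelian category. For each fixed $n$ we construct an $n$-type of $n$-fold extensions whose components form the Yoneda group $\Ext^n$. These types deloop one another and fit into long fibre sequences. We then determine how far the deloopings can be kept small, answering a question of Christensen and Flaten. For modules, $\Ext^n$ is provably essentially small exactly when $n\le 1$, and with propositional resizing exactly when $n\le 2$. It is provably independent of the universe exactly when $n\le1$.
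\end{abstract}

\section{Introduction}

In classical algebra, the Ext groups between two objects are the homotopy groups of one spectrum. By a theorem of Retakh~\cite{Ret,BT}, its $n$-th space is the classifying space of the category of $n$-fold extensions. The long exact sequences of Ext then come from fibre sequences. Homotopy type theory is a natural home for such statements, but two of the usual tools are missing. Projective and injective resolutions need not exist, and no general construction of the classifying type of a category is known.

Flaten~\cite{Fla23} treated degree one. Writing $\SES(B,G)$ for the type of extensions of $B$ by $G$, the main result there is that a short exact sequence $A\xra{i}E\xra{p}B$ of abelian groups gives a fibre sequence
\begin{equation}\label{eq:flaten}
\SES(B,G)\xra{p^*}\SES(E,G)\xra{i^*}\SES(A,G).
\end{equation}
The proof applies to modules over any ring. Christensen and Flaten~\cite{CF} gave the covariant analogue over $\Zb$. In higher degrees both papers work with the sets $\Ext^n$ and their long exact sequences, and both leave open how to construct the space of $n$-fold extensions. In Section~\ref{sec:fibre} we construct it for each $n$ and prove the following, stated here in brief.

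\begin{introA}
For each numeral $n$, one can define in HoTT a pointed $n$-type $\EE^n(B,A)$, for objects $A$ and $B$ of any abelian category, such that
\[ \EE^1\simeq\SES,\qquad \Omega\EE^{n+1}\simeq\EE^n,\qquad \pi_0\EE^n\cong\Ext^n. \]
For any short exact sequence $A\to E\to B$ and any object $G$, there are long fibre sequences
\begin{gather*}
\cdots\to\EE^n(B,G)\to\EE^n(E,G)\to\EE^n(A,G)\to\EE^{n+1}(B,G)\to\cdots,\\
\cdots\to\EE^n(G,A)\to\EE^n(G,E)\to\EE^n(G,B)\to\EE^{n+1}(G,A)\to\cdots.
\end{gather*}
\end{introA}

The sequence~\eqref{eq:flaten} is the part of the first row with $n=1$. The theorem is a schema: it gives a definition and a proof in plain HoTT for each of $n=0,1,2,\dots$. We do not obtain a single term depending on a variable $n:\Nb$.

For modules in a universe $\cU$, the types $\EE^n$ live in the next universe. The types in~\eqref{eq:flaten} are nevertheless equivalent to types in $\cU$~\cite{CF}, so one would like small deloopings as well. This requires $\Ext^n$ to be small. Whether it is for $n\ge2$, and whether it is independent of the universe, is the first open question listed in~\cite{CF}. Section~\ref{sec:size} gives the answer.

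\begin{introB}
Essential smallness of $\Ext^n_R(B,A)$, or of $\EE^n(B,A)$, for all rings $R$ and modules $A$ and $B$ is provable in HoTT if and only if $n\le1$. With propositional resizing it is provable if and only if $n\le2$. Independence of the universe is provable if and only if $n\le 1$, with or without resizing.
\end{introB}

In particular, no other construction can continue~\eqref{eq:flaten} by small types with the Yoneda groups as components beyond these degrees. The same models answer the three remaining questions of~\cite{CF} negatively (Propositions~\ref{prop:proj} and~\ref{prop:onetopos}). W\"arn~\cite{War} had already settled a part of the third, by showing that internal projectivity does not imply projectivity in the sense of HoTT.

Our construction avoids explicit coherence data. We define $\EE^n$ as a sheaf on the $\infty$-category of types, using the derived category of the objects available in each context. In Section~\ref{sec:descent} we show that sheaves of this kind are represented by types. Working with sheaves on contexts is in the spirit of Shulman's stack semantics~\cite{Shu10}. The descent property we need is a form of Kraus's theorem on coherently constant functions~\cite{Kra}, which we prove with Rijke's join construction~\cite{Rij}. Our countermodels are gluing models, as in~\cite{Shu15}, built from large simple groups and acyclic spaces. Large groups have been used before to produce size failures, by Roberts~\cite{Rob} and in an example of Wofsey recalled in~\cite[Section~2.2]{CF}.

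\paragraph{Notation and conventions.}
A \emph{numeral} is a natural number of the metatheory. We write $\Map$ for mapping spaces of $\infty$-categories, $\Spc$ for the $\infty$-category of spaces, and $\splice$ for the splice of extensions. A \emph{long fibre sequence} is a sequence of pointed maps in which any two consecutive maps form a fibre sequence. The unprovability results assume ZFC with a proper class of inaccessible cardinals. The results of this paper have not been formalised.

\section{Preliminaries}

\subsection{Homotopy Type Theory}

By HoTT we mean Martin-L\"of type theory with $\Sigma$-types, $\Pi$-types, path types, finite types, $\Nb$, function extensionality, pushouts and truncations. It has a cumulative hierarchy of univalent universes \`a la Tarski, closed under all of these. Of pushouts and truncations we require only the universal properties, so their computation rules hold up to paths. This suffices for set quotients and for Eilenberg--Mac Lane types~\cite{LF}.

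We write $\cU$ for the lowest universe, $\cU'$ for the next, and $\cV$ for an arbitrary one. A type is \textbf{essentially small} if it is equivalent to a type in $\cU$. By univalence this is a proposition. \textbf{Propositional resizing} is Axiom~3.5.5 of~\cite{Book}, which implies that all propositions are essentially small.

\subsection{Yoneda Ext and the Derived Category}

An \textbf{abelian category in $\cV$} is a univalent category which is abelian and whose object type and hom-sets lie in $\cV$. For a ring $R$ in $\cU$, the $R$-modules in $\cU$ form an abelian category in $\cU'$~\cite{Fla22}.

For $n\ge1$, let $\ES^n(B,A)$ be the type of \textbf{$n$-extensions}, that is, of exact sequences
\[ 0\to A\to E_1\to\cdots\to E_n\to B\to0. \]
Thus $\ES^1=\SES$. A \textbf{morphism} of $n$-extensions is a chain map which is the identity on $A$ and $B$. The set $\Ext^n(B,A)$ is the quotient of $\ES^n(B,A)$ by the equivalence relation generated by the morphisms, and $\Ext^0$ is $\Hom$. Cutting an $n$-extension into short exact sequences shows that this is the definition of~\cite{Fla23,CF}. A \textbf{span} between $E$ and $F$ is a pair of morphisms $E\leftarrow E'\to F$.

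In the metatheory, a small abelian category $\cB$ has a bounded derived $\infty$-category $D(\cB)$. It is stable, it is functorial in exact functors, and it has a $t$-structure with heart $\cB$ (see~\cite[Section~7.4]{BCKW}). We use two standard facts about objects $A$ and $B$ of $\cB$.

\begin{itemize}
\item[(D1)] The space $\Map(B,A[n])$ is $n$-truncated, with loop space $\Map(B,A[n-1])$. For $n=0$ it is the set $\Hom(B,A)$. Short exact sequences are fibre sequences in $D(\cB)$, and taking fibres identifies $\Map(B,A[1])$ with the groupoid of extensions of $B$ by $A$. Precomposition and postcomposition correspond to pullback and pushout.
\item[(D2)] For an $n$-extension $E$, let $C_E$ be the complex $A\to E_1\to\cdots\to E_n$ with $E_n$ in degree zero. The diagram $B\xleftarrow{\sim}C_E\to A[n]$ defines a point $\delta(E)$ of $\Map(B,A[n])$. Every component contains such a point. The points $\delta(E)$ and $\delta(F)$ lie in the same component if and only if there is a span between $E$ and $F$. Splicing corresponds to composition, up to a sign depending on the degrees. See~\cite[III.3]{Ver} and~\cite[Tag~06XP]{Stacks}.
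\end{itemize}

\subsection{The $\infty$-Category of Types}

Let $\cT$ be the $\infty$-category obtained from the contexts and substitutions of HoTT by inverting the equivalences. Every object of $\cT$ is equivalent to a closed type. We use the following results.

\begin{itemize}
\item[(T1)] The $\infty$-category $\cT$ is locally cartesian closed. Its finite limits and dependent products are computed by $\Sigma$-types, path types and $\Pi$-types. Every map in $\cT$ is given by a term, and two terms give homotopic maps if and only if they are provably equal. The slice $\cT_{/X}$ has the same description in terms of families over $X$~\cite{AKL,Kap}.
\item[(T2)] Univalence of $\cV$ says that the map from $\Map(X,\cV)$ to the core of $\cT_{/X}$ is an inclusion of components~\cite{GK}.
\end{itemize}

By (T1), pushouts of types are pushouts in $\cT$, and they are stable under pullback. Also by (T1), any finite collection of maps, equivalences and homotopies in $\cT_{/X}$ is witnessed by terms in context $X$. A \textbf{surjection} in $\cT$ is a map which is provably surjective. Surjections are closed under composition and pullback.

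\section{Defining Types by Descent}\label{sec:descent}

The goal of this section is Proposition~\ref{prop:definable}, a criterion for a sheaf to come from a family of types. We first show that truncated types satisfy descent along surjections (compare~\cite{Kra}).

\begin{lemma}\label{lem:descent}
Let $f:X'\to X$ be a surjection in $\cT$, with \v{C}ech nerve $X'_\bullet$. If $T$ is an $m$-type for some numeral $m$, then $\Map(X,T)\to\lim\Map(X'_\bullet,T)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $h$ be the Yoneda embedding of $\cT$ into presheaves of spaces. Form the fibrewise join powers of $f$ in presheaves and in $\cT$:
\[ J_1=hX',\quad J_{k+1}=hX'*_{hX}J_k,\qquad Y_1=X',\quad Y_{k+1}=X'*_XY_k. \]
Here $P*_XQ$ is the pushout of $P\leftarrow P\times_XQ\to Q$. The colimit of the $J_k$ and the colimit of $hX'_\bullet$ are both the image of $hf$, as one checks objectwise in spaces. So the limit in the statement is $\lim_k\Map(J_k,hT)$.

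Since $h$ preserves pullbacks, there are compatible maps $J_k\to hY_k$ over $hX$. We claim that for each $W\to X$ they induce equivalences
\[ \Map(Y_k\times_XW,T)\simeq\Map(J_k\times_{hX}hW,hT). \]
This is clear for $k=1$. Pushouts are stable under pullback in both categories, so the claim for $k+1$ and $W$ follows from the claims for $k$ with $W$ and with $X'\times_XW$. The limit is therefore $\lim_k\Map(Y_k,T)$. Finally, HoTT proves that $Y_k\to X$ is $(k-2)$-connected~\cite{Rij}. Hence $\Map(X,T)\to\Map(Y_k,T)$ is an equivalence for $k\ge m+2$.
\end{proof}

Let $\cC\subset\cT$ be the full subcategory of types which are $m$-truncated for some numeral $m$. It is closed under finite limits. Declare a sieve in $\cC$ to be covering if it contains a surjection, and let $\cX$ be the $\infty$-topos of sheaves for this topology. By Lemma~\ref{lem:descent}, representable presheaves are sheaves. We obtain a fully faithful, left exact functor
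\[ y:\cC\longrightarrow\cX \]
which takes surjections to effective epimorphisms. Any effective epimorphism onto $yX$ has a section over some surjection $X'\to X$. It follows that a map $f$ of $\cC$ is a surjection whenever $yf$ is an effective epimorphism.

\begin{definition}
A map $Z\to yX$ in $\cX$ is \textbf{$(\cV,m)$-definable} if it is equivalent over $yX$ to $y(\sum_XP)$ for a family $P:X\to\cV$ of $m$-types.
\end{definition}

Definable maps are closed under pullback along maps of $\cC$. They are closed under composition, by taking $\Sigma$-types.

\begin{lemma}\label{lem:local}
If a map $Z\to yX$ becomes $(\cV,m)$-definable after pulling back along a surjection $X'\to X$, then it is $(\cV,m)$-definable.
\end{lemma}

\begin{proof}
The type $\cV_m$ of $m$-types in $\cV$ is an $(m+1)$-type, so $W\mapsto\Map(W,\cV_m)$ is a sheaf on $\cC$. The functor taking $W$ to the core of $\cX_{/yW}$ is also a sheaf, by descent in an $\infty$-topos~\cite[Theorem~6.1.3.9]{HTT}. The natural map from the first sheaf to the second is a monomorphism, by (T2) and full faithfulness of $y$. A section which lies locally in a subsheaf lies in that subsheaf.
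\end{proof}

\begin{proposition}\label{prop:definable}
Let $Z$ be an $m$-truncated group object of $\cX_{/yX}$. If the homotopy sheaves $\pi_0Z,\dots,\pi_mZ$, based at the unit, are $(\cV,0)$-definable, then $Z$ is $(\cV,m)$-definable.
\end{proposition}

\begin{proof}
We work over $yX$. Let $Z_j$ be the fibre over the unit of the truncation $Z\to\tau_{j-1}Z$. These are group objects, with $Z_0=Z$ and $Z_{m+1}$ terminal. We show that $Z_j$ is $(\cV,m)$-definable by downward induction on $j$.

Let $j\le m$. The homomorphism $Z_j\to\tau_jZ_j$ is an effective epimorphism with fibre $Z_{j+1}$. We first show that its target is definable. For $j=0$ this is assumed. For $j\ge1$ the target is an Eilenberg--Mac Lane object for the abelian group $\pi_jZ$. Since $y$ is fully faithful, this group comes from a family $M$ of abelian groups in $\cV$ over $X$. Put $W=\sum_{x:X}K(M_x,j)$. Truncatedness, loop objects and connectivity can all be expressed using finite limits and surjectivity of iterated diagonals. Hence $yW$ is also an Eilenberg--Mac Lane object for $\pi_jZ$ in degree $j$. By uniqueness of such objects~\cite[Proposition~7.2.2.12]{HTT}, we have $\tau_jZ_j\simeq yW$.

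In both cases $\tau_jZ_j\simeq yW$, where $yW\to yX$ is $(\cV,m)$-definable. Choose a surjection $W'\to W$ over which $Z_j\to yW$ has a section. Translation by this section gives an equivalence
\[ Z_{j+1}\times_{yX}yW'\ \simeq\ Z_j\times_{yW}yW' \]
over $yW'$. The left side is $(\cV,m)$-definable by induction, so $Z_j\to yW$ is too, by Lemma~\ref{lem:local}. Composing with $yW\to yX$ completes the step.
\end{proof}

\section{The Long Fibre Sequences}\label{sec:fibre}

This section proves our main result.

\begin{theorem}\label{thm:main}
Fix a universe $\cV$. For each numeral $n\ge0$ one can define in HoTT a pointed $n$-type $\EE^n(B,A):\cV$, for any abelian category in $\cV$ and any two of its objects. It is contravariant in $B$ and covariant in $A$, with the bifunctor laws holding up to pointed homotopy. For each $n$, HoTT proves the following.
\begin{enumerate}
\item There are natural pointed equivalences
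\[ \EE^0(B,A)\simeq\Hom(B,A),\quad \EE^1(B,A)\simeq\SES(B,A),\quad \Omega\EE^{n+1}(B,A)\simeq\EE^n(B,A). \]
\item For $n\ge1$ there is a map $\ES^n(B,A)\to\EE^n(B,A)$ which takes morphisms of extensions to paths and induces a natural bijection $\Ext^n(B,A)\cong\pi_0\EE^n(B,A)$.
\item For any short exact sequence $A\xra{i}E\xra{p}B$ and any object $G$, there are long fibre sequences
\begin{gather*}
\EE^n(B,G)\xra{p^*}\EE^n(E,G)\xra{i^*}\EE^n(A,G)\xra{\partial}\EE^{n+1}(B,G)\xra{p^*}\EE^{n+1}(E,G),\\
\EE^n(G,A)\xra{i_*}\EE^n(G,E)\xra{p_*}\EE^n(G,B)\xra{\partial}\EE^{n+1}(G,A)\xra{i_*}\EE^{n+1}(G,E).
\end{gather*}
On components, the maps $\partial$ are given by splicing with $E$, up to sign.
\end{enumerate}
\end{theorem}

We first define the sheaves which the types $\EE^n$ will represent. We then compute their homotopy sheaves and apply Proposition~\ref{prop:definable}.

\subsection{The Sheaves of Extensions}

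The type $\mathbb{A}$ of abelian categories in $\cV$ is a $2$-type, so it belongs to $\cC$. Let $X$ be an object of $\cC$ with a family $\cA:X\to\mathbb{A}$. Define a category $\cA(X)$ in the metatheory as follows. Its objects are the closed terms of $\prod_{x:X}\cA_x$. Its morphisms from $B$ to $A$ are the closed terms of $\prod_{x:X}\Hom(B_x,A_x)$, modulo provable equality.

Biproducts, kernels and cokernels in $\cA_x$ are given by terms, and their universal properties provide terms. So they can be formed pointwise in $\cA(X)$, and $\cA(X)$ is an abelian category. A sequence in it is exact if and only if it is provably exact at each $x$. Substitution gives exact functors, and equivalences of contexts give equivalences of categories. Thus $W\mapsto\cA(W)$ is a contravariant functor from $\cC_{/X}$ to abelian categories and exact functors.

By (T1) and univalence of the categories $\cA_x$, the space of sections of $\Hom(B,A)$ over $W$ is the hom-set in $\cA(W)$. Likewise, the space of sections of $\SES(B,A)$ over $W$ is the groupoid of extensions of $B$ by $A$ in $\cA(W)$.

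\begin{definition}
For objects $A$ and $B$ of $\cA(X)$, let $\cF^n(B,A)\in\cX_{/yX}$ be the sheafification of the presheaf on $\cC_{/X}$ given by
\[ W\longmapsto\Map_{D(\cA(W))}(B,A[n]). \]
\end{definition}

Sheafification is left exact. So by (D1) the sheaf $\cF^n(B,A)$ is $n$-truncated, and it is the loop object of $\cF^{n+1}(B,A)$. In particular, it is a group object. Sheafification also commutes with restriction to slices, so $\cF^n(B,A)$ is stable under base change along maps $X'\to X$.

\begin{lemma}\label{lem:pizero}
The sheaf $\pi_0\cF^n(B,A)$ is represented by the family $\Ext^n(B,A)$ over $X$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so let $n\ge1$.

We first show that HoTT proves that any two $n$-extensions with the same class are merely related by a span. Mere existence of a span is a reflexive and symmetric relation, and it holds whenever there is a morphism. So it suffices to prove transitivity. Let $Y$ be the type whose elements consist of an abelian category in $\cV$, two objects, three $n$-extensions $E$, $F$ and $H$ between them, a span between $E$ and $F$, and a span between $F$ and $H$. In $\cA(Y)$ the tautological extensions $E$ and $H$ give the same component, so by (D2) there is a span between them in $\cA(Y)$. This span is a closed term proving transitivity.

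Now let $P(W)=\pi_0\Map_{D(\cA(W))}(B,A[n])$, so that $\pi_0\cF^n(B,A)$ is the sheafification of $P$. By (D2), $P(W)$ is the set of $n$-extensions in $\cA(W)$ modulo spans. Taking classes therefore defines a natural map from $P(W)$ to the set of sections of $\Ext^n(B,A)$ over $W$. We check that it is locally surjective and locally injective.

Given a section $\xi$, the projection
\[ \textstyle\sum_{w:W}\sum_{E:\ES^n(B_w,A_w)}\big([E]=\xi_w\big)\longrightarrow W \]
is a surjection in $\cC$, and over it $\xi$ is the class of an extension. Next, suppose that two extensions $E$ and $F$ in $\cA(W)$ give the same section. Let $W'$ be the type of pairs of a point $w:W$ and a span between $E_w$ and $F_w$. By the previous paragraph, $W'\to W$ is a surjection. The extensions $E$ and $F$ agree in $P(W')$.
\end{proof}

\subsection{The Types of Extensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
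Let $X$ be the type of triples $(\cA,B,A)$, with $\cA:\mathbb{A}$ and objects $B$ and $A$ of $\cA$. For $j\le n$ we have $\pi_j\cF^n(B,A)\cong\pi_0\cF^{n-j}(B,A)$, which is $(\cV,0)$-definable by Lemma~\ref{lem:pizero}. By Proposition~\ref{prop:definable}, the sheaf $\cF^n(B,A)$ is represented by a family of $n$-types $X\to\cV$. This family is $\EE^n$.

By stability under base change, $\EE^n(B,A)$ represents $\cF^n(B,A)$ in every context of $\cC$. The functor $y$ is fully faithful and left exact. Hence, by (T1), any point, map, homotopy, equivalence or fibre sequence among these sheaves is witnessed by terms of HoTT. It remains to exhibit each piece of structure on the presheaves, over the type which classifies the relevant data. All of these classifying types lie in $\cC$.

The zero map gives the base point. Over the type classifying a morphism, composition in $D(\cA(W))$ gives the pointed maps $g^*$ and $f_*$. The bifunctor laws hold over the types classifying an object, a composable pair, or a pair of morphisms. Part~(1) is (D1), together with the description of the sections of $\Hom$ and $\SES$ given above.

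For~(2), the diagram $B\xleftarrow{\sim}C_E\to A[n]$ is functorial in the extension $E$. So $\delta$ is a functor from the category of $n$-extensions in $\cA(W)$ to the space $\Map(B,A[n])$, naturally in $W$. Applying it to the tautological extension and to the tautological morphism gives the map $\ES^n\to\EE^n$ and its action on morphisms. Lemma~\ref{lem:pizero} turns $\cF^n\to\pi_0\cF^n$ into a natural map $q:\EE^n\to\Ext^n$, whose composite with $\ES^n\to\EE^n$ is the quotient map. Both $yq$ and its diagonal are effective epimorphisms. Hence $q$ and its diagonal are provably surjective, which means that $q$ is $0$-connected. Since $\Ext^n$ is a set, $q$ identifies it with $\pi_0\EE^n$.

For~(3), work over the type classifying a short exact sequence and an object $G$. In each $D(\cA(W))$ we have the sequence $A\to E\to B\to A[1]\to E[1]$, naturally in $W$. Any two consecutive maps in it form a fibre and cofibre sequence. Applying $\Map(-,G[n+1])$ and $\Map(G,(-)[n])$, and extending by shifts, gives long fibre sequences of presheaves. They have the stated form up to the signs of the maps, and negating a map does not affect being a fibre sequence. Sheafification preserves fibre sequences. The description of $\partial$ on components follows from (D2).
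\end{proof}

By~(1), the sets $\Ext^n$ are abelian groups, and the maps in~(3) induce homomorphisms. Taking components in~(3) thus gives both long exact sequences of abelian groups, in any fixed range of degrees.

\begin{remark}
By Retakh's theorem~\cite{Ret,BT}, the space $\Map(B,A[n])$ is the classifying space of the category of $n$-extensions. So $\EE^n(B,A)$ is obtained by forming this classifying space in each context and imposing descent along surjections. In this sense it is the space asked for in~\cite[Section~5.1]{Fla23} and~\cite[Section~1]{CF}.
\end{remark}

\section{The Size of Ext}\label{sec:size}

We now specialise to modules. For a ring $R$ and modules $A$ and $B$ in $\cU$, the group $\Ext^n_R(B,A)$ is formed using extensions in $\cU$. Using extensions in $\cU'$ gives a second group, which receives a comparison map from the first.

\begin{theorem}\label{thm:size}
Let $n$ be a numeral. Let $S_n$ be the statement that $\Ext^n_R(B,A)$ is essentially small for all $R$, $A$ and $B$ in $\cU$.
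\begin{enumerate}
\item HoTT proves $S_n$ if and only if $n\le1$.
\item HoTT with propositional resizing proves $S_n$ if and only if $n\le2$.
\item The statement that the comparison map is always bijective is provable if and only if $n\le1$. This holds with or without propositional resizing.
\end{enumerate}
Parts~(1) and~(2) also hold with $\EE^n$ in place of $\Ext^n$. All the failures occur for $R=\Zb$.
\end{theorem}

The positive statements for $n=0$ are clear, and those for $n=1$ are proved in~\cite[Section~2.2]{CF}. If $\EE^n$ is essentially small then so is its set of components. It therefore remains to prove one positive statement, Proposition~\ref{prop:two}, and to give three countermodels, in Propositions~\ref{prop:dependence}, \ref{prop:predicative} and~\ref{prop:large}.

\subsection{Degree Two}

In this subsection we argue in HoTT. For a set $X$ in $\cU$, let $R[X]$ be the free module on $X$, and let $H^k(X;M)=\pi_0(X\to K(M,k))$. This group lies in $\cU$. It need not vanish for $k>0$ without the axiom of choice, as Blass~\cite{Bla} observed.

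\begin{lemma}\label{lem:htwo}
There is a natural isomorphism $\Ext^1_R(R[X],M)\cong H^1(X;M)$, and there is an injection $\Ext^2_R(R[X],A)\to H^2(X;A)$.
\end{lemma}

\begin{proof}
Pulling back along the generators gives a map
\[ \SES(R[X],M)\longrightarrow\big(X\to\SES(R,M)\big). \]
As in~\cite[Section~2.1]{CF}, we get a map back by sending a family $(F_x)$ to the pushout of $\bigoplus_xF_x$ along $\bigoplus_XM\to M$. This uses exactness of set-indexed direct sums~\cite[Theorem~3.3.10]{Fla22}. For an extension $E$ with pullbacks $E_x$, the map $\bigoplus_xE_x\to E$ exhibits $E$ as this pushout. For a family $(F_x)$, the map from $F_x$ to the pushout exhibits $F_x$ as its pullback along $x$. So the two maps are inverse. The type $\SES(R,M)$ is pointed and connected with loop group $M$, so it is naturally $K(M,1)$. Taking components gives a natural bijection $\Ext^1_R(R[X],M)\cong H^1(X;M)$. It is additive because both functors of $M$ preserve finite products.

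Write a $2$-extension as $F\splice E$, where $F$ is a short exact sequence $A\to F\to M$ and $E$ is an extension of $R[X]$ by $M$. The fibre sequence $K(A,2)\to K(F,2)\to K(M,2)$ gives an exact sequence
\[ H^1(X;F)\longrightarrow H^1(X;M)\xra{d_F}H^2(X;A), \]
naturally in the short exact sequence $F$. By this naturality, $\theta(F\splice E)=d_F[E]$ is invariant under morphisms of $2$-extensions. So $\theta$ descends to $\Ext^2_R(R[X],A)$.

Suppose $\theta(F_1\splice E_1)=\theta(F_2\splice E_2)$. Let $F$ be the pushout of $A\to F_1$ and $A\to F_2$, and let $M=F/A$. The map $A\to F$ is injective, and there are maps $f_k:F_k/A\to M$ with $F_k=f_k^*F$. So $F_k\splice E_k$ has the same class as $F\splice E'_k$, where $E'_k=(f_k)_*E_k$. Now $d_F$ kills $[E'_1]-[E'_2]$, so this difference comes from $H^1(X;F)\cong\Ext^1_R(R[X],F)$. By the covariant long exact sequence, its splice with $F$ vanishes. Hence the two classes agree.
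\end{proof}

\begin{proposition}\label{prop:two}
Assuming propositional resizing, $\Ext^2_R(B,A)$ and $\EE^2(B,A)$ are essentially small.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of $R[B]\to B$. We have an exact sequence
\[ \Ext^1_R(R[B],A)\to\Ext^1_R(N,A)\to\Ext^2_R(B,A)\to\Ext^2_R(R[B],A). \]
The kernel $C$ of the last map is the cokernel of the first, so it is essentially small. Compose the last map with the injection into $H^2(B;A)$, and let $T$ be a fibre of the composite. If $\|T\|$ holds, then $T$ is merely equivalent to $C$, and hence essentially small. By resizing, $\|T\|$ is essentially small. So $T\simeq\sum_{t:\|T\|}T$ is essentially small. Summing over $H^2(B;A)$ proves the first claim.

The type $\EE^2(B,A)$ is a loop space. So every path type within one of its components is merely equivalent to $\Omega\EE^2(B,A)\simeq\SES(B,A)$, which is essentially small. Each component is merely the image of a map out of the unit type. The image of a small type in a type with essentially small path types is essentially small~\cite{Rij}. Summing over the set of components proves the second claim.
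\end{proof}

\subsection{Changing the Lowest Universe}

From now on we work in the metatheory. For an inaccessible cardinal $\mu$, call a space \textbf{$\mu$-small} if its set of components and its homotopy groups have cardinality less than $\mu$. For a small $\infty$-category $\cI$, let $\cS_\mu$ be the class of maps in $\Fun(\cI,\Spc)$ which have $\mu$-small fibres at every object of $\cI$. By~\cite{Shu19}, this $\infty$-topos models HoTT with propositional resizing. Its universes $\cV_0,\cV_1,\dots$ classify the classes $\cS_{\lambda_k}$, for sufficiently large inaccessibles $\lambda_0<\lambda_1<\cdots$.

Call a class $\cK\subset\cS_{\lambda_0}$ \textbf{admissible} if it satisfies three conditions:
\begin{itemize}
\item it is classified by a subobject of $\cV_0$;
\item it contains the maps from finite sets and from $\Nb$ to the point;
\item it is closed under composition, diagonals, dependent products along its members, and fibrewise pushouts and truncations.
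\end{itemize}
Such a class is given by a family of propositions $s$ over $\cV_0$. The subtype $\sum_{T:\cV_0}s(T)$, decoded by the first projection, is a univalent universe closed under our type formers. We obtain a new model of HoTT by taking this subtype as $\cU$ and $\cV_1,\cV_2,\dots$ as the higher universes. The new model satisfies resizing if $\cK$ contains all monomorphisms.

For $z\in\cI$, the slice over the functor corepresented by $z$ is $\Fun(\cI_{z/},\Spc)$. Let $\Ab_z$ be the category of $0$-truncated abelian group objects in this slice whose structure map lies in $\cK$.

\begin{lemma}\label{lem:value}
For abelian groups $A$ and $B$ in $\cU$, the value at $z$ of the interpretation of $\Ext^n_\Zb(B,A)$ is the Yoneda group $\Ext^n(B,A)$ of the category $\Ab_z$.
\end{lemma}

\begin{proof}
The value of an object at $z$ is the space of maps into it from the corepresented functor. Since $\cU$ classifies $\cK$, the value of $\ES^n(B,A)$ is the groupoid of $n$-extensions in $\Ab_z$. Likewise, the value of the type of morphisms of $n$-extensions is the groupoid of such morphisms in $\Ab_z$. The set $\Ext^n$ is the $0$-truncation of the coequaliser of the source and target maps. Evaluation at $z$ preserves colimits and truncations.
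\end{proof}

The same holds for $\cU'$, with $\cS_{\lambda_1}$ in place of $\cK$.

Fix an inaccessible cardinal $\kappa$, and always take $\lambda_0>\kappa$. For a connected space $K$, let $K^\triangleleft$ be the $\infty$-category obtained by adjoining an initial object $c$. Call $K$ \textbf{tame} if $\lim_KF$ is $\kappa$-small for every functor $F:K\to\Spc$ with $\kappa$-small values. Every connected $\kappa$-small space is tame. Products of two tame spaces are tame, by iterating limits.

\begin{lemma}\label{lem:admissible}
If $K$ is tame, then $\cS_\kappa$ is admissible in $\Fun(K^\triangleleft,\Spc)$, and the resulting model satisfies resizing.
\end{lemma}

\begin{proof}
Membership in $\cS_\kappa$ is a condition on fibres, so the class is classified by a subobject of $\cV_0$. It contains all monomorphisms. All the operations except dependent products are computed objectwise, and they preserve $\kappa$-smallness.

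Let $Z\to Y\to X$ be maps in $\cS_\kappa$, and let $x\in X(z)$. The fibre of the dependent product at $x$ is the space of sections of $Z\to Y$, after pulling back along $x$ to $\Fun((K^\triangleleft)_{z/},\Spc)$. For $z\in K$ this category is $\Spc$, and the space of sections is $\kappa$-small. For $z=c$ it is $\Fun(K^\triangleleft,\Spc)$, so we may assume that $X$ is terminal. The space of sections is then a fibre of $\Map(Y,Z)\to\Map(Y,Y)$. Now $\Map(Y,Z)$ is the pullback of
\[ \Map(Y_c,Z_c)\longrightarrow\lim_{k\in K}\Map(Y_c,Z_k)\longleftarrow\lim_{k\in K}\Map(Y_k,Z_k), \]
and all three spaces are $\kappa$-small by tameness. The same holds for $\Map(Y,Y)$.
\end{proof}

Let $\pi=\pi_1K$. An abelian group object $M$ in $\Fun(K^\triangleleft,\Spc)$ consists of an abelian group $M_c$, a $\pi$-module $M_o$, and a homomorphism $M_c\to M_o^\pi$. The functors $j^*M=M_o$ and $j_!N=(0\to N)$ are exact, and $j^*j_!$ is the identity. All our counterexamples to Theorem~\ref{thm:size} use the groups
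\[ B=j_!\Zb,\qquad A=j_!\Fb_2. \]
The functor $j^*$ induces a map from the value of $\Ext^n_\Zb(B,A)$ at $c$ to $H^n(\pi;\Fb_2)$. By applying $j_!$, we see that its image contains every class represented by an $n$-extension of $\pi$-modules which are small for the universe in question. We also recall that, by the bar resolution, any class in $H^n(G;N)$ is represented by an $n$-extension of cardinality at most $\max(|G|,|N|,\aleph_0)$.

\subsection{Large Tame Spaces}

We need tame spaces with large fundamental groups. For a connected space $K$ with perfect fundamental group, let $K\to K^+$ be the plus construction. For every space $S$, restriction identifies $\Map(K^+,S)$ with the components of $\Map(K,S)$ consisting of the maps that are trivial on $\pi_1$~\cite{HH,Rap}.

\begin{lemma}\label{lem:plus}
Let $K$ be connected with perfect fundamental group. Suppose that every nontrivial quotient of $\pi_1K$ has cardinality at least $\alpha$. Let $F:K\to\Spc$ have fibre $T$, where $\pi_0\Aut(T)$ and all fundamental groups of $T$ have cardinality less than $\alpha$. Then $F$ is the restriction of a functor $F^+$ on $K^+$, and $\lim F^+\to\lim F$ is an equivalence.
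\end{lemma}

\begin{proof}
The map $K\to B\Aut(T)$ is trivial on $\pi_1$, so it extends over $K^+$. Let $S\to K^+$ be the total space of the extension $F^+$. Since $K^+$ is simply connected, the fundamental groups of $S$ are quotients of those of $T$. So every map from $K$ to $S$ or to $K^+$ is trivial on $\pi_1$. The restrictions $\Map(K^+,S)\to\Map(K,S)$ and $\Map(K^+,K^+)\to\Map(K,K^+)$ are therefore equivalences. Taking fibres over the identity of $K^+$ gives the claim.
\end{proof}

For an infinite cardinal $\alpha$, let $\Alt(\alpha)$ be the group of even permutations of $\alpha$ with finite support. It is simple and has cardinality $\alpha$.

\begin{lemma}\label{lem:alt}
The space $B\Alt(\alpha)^+$ has countable homotopy groups, with $\pi_2\cong\Zb/2$ and $\pi_3\cong\Zb/24$. Moreover, $H^n(\Alt(\alpha);\Fb_2)\ne0$ for all $n\ge2$.
\end{lemma}

\begin{proof}
Let $S\subset S'$ be countably infinite subsets of $\alpha$. On each finitely generated subgroup, the inclusion $\Alt(S)\to\Alt(S')$ is conjugate to the isomorphism given by a fixed bijection $S\cong S'$. So the inclusion is a homology isomorphism. Passing to the filtered colimit shows that $\Alt(\aleph_0)\to\Alt(\alpha)$ is one too. We may therefore assume $\alpha=\aleph_0$.

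By the Barratt--Priddy--Quillen theorem~\cite{BP}, $B\Alt(\aleph_0)^+$ is the universal cover of a component of $\Omega^\infty S^\infty$. This gives the first claim. For the second, consider the Stiefel--Whitney classes of the stable permutation representation. On the Klein four-group in $\Alt(4)$, the classes $w_2$ and $w_3$ restrict to $x^2+xy+y^2$ and $xy(x+y)$ in the polynomial ring $\Fb_2[x,y]$. Hence every monomial $w_2^aw_3^b$ is nonzero.
\end{proof}

Put $L=B\Alt(\kappa)$. By Lemma~\ref{lem:plus}, a limit of $\kappa$-small spaces over $L$ is a limit over the $\kappa$-small space $L^+$. So $L$ is tame.

For infinite $\alpha<\kappa$, let $K_\alpha$ be the fibre of $B\Alt(\alpha)\to B\Alt(\alpha)^+$, and let $G_\alpha=\pi_1K_\alpha$. The space $K_\alpha$ is $\kappa$-small and acyclic. The group $G_\alpha$ is the universal central extension of $\Alt(\alpha)$, and $H_3(G_\alpha;\Zb)\cong\pi_3B\Alt(\alpha)^+$; see~\cite[Section~IV.1]{Wei}. By Lemma~\ref{lem:alt} we get
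\begin{equation}\label{eq:hthree}
H^3(G_\alpha;\Fb_2)\ne0.
\end{equation}
A normal subgroup of $G_\alpha$ is either central or maps onto $\Alt(\alpha)$. In the second case the quotient is abelian and perfect, hence trivial. So every nontrivial quotient of $G_\alpha$ has cardinality $\alpha$.

\begin{lemma}\label{lem:wedge}
The wedge $V=\bigvee_\alpha K_\alpha$, taken over all infinite cardinals $\alpha<\kappa$, is tame.
\end{lemma}

\begin{proof}
Let $F:V\to\Spc$ have $\kappa$-small fibre $T$ at the base point. Then $\lim_VF$ is the fibre product over $T$ of the spaces $\lim_{K_\alpha}F$. There is a cardinal $\beta<\kappa$ bounding the sizes of $\pi_0\Aut(T)$ and of the fundamental groups of $T$. Since $K_\alpha^+$ is contractible, Lemma~\ref{lem:plus} shows that $\lim_{K_\alpha}F\to T$ is an equivalence for $\alpha>\beta$. The remaining factors are $\kappa$-small, and there are fewer than $\kappa$ of them.
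\end{proof}

\subsection{The Countermodels}

\begin{proposition}\label{prop:dependence}
In the model given by $\cS_\kappa$ in $\Fun(L^\triangleleft,\Spc)$, the comparison map for $\Ext^n_\Zb(B,A)$ is not bijective for any $n\ge2$. This model satisfies resizing.
\end{proposition}

\begin{proof}
The group $\Alt(\kappa)$ acts trivially on any set of cardinality less than $\kappa$. So for $M$ in $\Ab_c$ we have $\Hom(B,M)=M_o$, and $B$ is projective in $\Ab_c$. By Lemma~\ref{lem:value}, the group $\Ext^n_\Zb(B,A)$ formed in $\cU$ vanishes at $c$. On the other hand, modules of cardinality $\kappa$ are small for $\cU'$. So the value at $c$ of the group formed in $\cU'$ maps onto $H^n(\Alt(\kappa);\Fb_2)$, which is nonzero by Lemma~\ref{lem:alt}.
\end{proof}

Dependence on the universe can be turned into a failure of smallness, at the cost of resizing.

\begin{proposition}\label{prop:predicative}
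There is a model of HoTT in which $\Ext^n_\Zb(B,A)$ is not essentially small for any $n\ge2$.
\end{proposition}

\begin{proof}
Let $\cI=L^\triangleleft\times[1]$. An object of $\Fun(\cI,\Spc)$ is an arrow $X_0\to X_1$ in $\Fun(L^\triangleleft,\Spc)$. Let $\cK$ consist of the maps $f:Y\to X$ such that
\[ f_0\in\cS_\kappa,\qquad f_1\in\cS_{\lambda_0},\qquad Y_0\to X_0\times_{X_1}Y_1\text{ is an equivalence}. \]
These conditions hold for $f$ if and only if they hold for all its pullbacks to corepresented functors. So $\cK$ is classified by a subobject of $\cV_0$. On maps satisfying the third condition, all our operations are computed separately at $0$ and at $1$, and they preserve that condition because they commute with pullback. For dependent products along $f$, this follows from the identity $W_0\times_{X_0}Y_0\simeq W_0\times_{X_1}Y_1$ for any $W\to X$. Since $\cS_\kappa$ and $\cS_{\lambda_0}$ are admissible in $\Fun(L^\triangleleft,\Spc)$, it follows that $\cK$ is admissible.

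Regard $A$ and $B$ as constant arrows. The category $\Ab_{(c,0)}$ is equivalent to that of $\kappa$-small abelian groups in $\Fun(L^\triangleleft,\Spc)$. The category $\Ab_{(c,1)}$ is that of $\lambda_0$-small ones. By the computation in Proposition~\ref{prop:dependence}, the value of $\Ext^n_\Zb(B,A)$ is zero at $(c,0)$ and nonzero at $(c,1)$. But for any closed type $Y$ in $\cU$, the map $Y_0\to Y_1$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop:large}
There is a model of HoTT with propositional resizing in which $\Ext^n_\Zb(B,A)$ is not essentially small for any $n\ge3$.
\end{proposition}

\begin{proof}
Let $C_2$ be the group of order two, and let $K=V\times BC_2$. This space is tame by Lemma~\ref{lem:wedge}, so $\cS_\kappa$ gives a model with resizing. Its fundamental group is $\pi=(*_\alpha G_\alpha)\times C_2$, where $*$ denotes the free product.

Using~\eqref{eq:hthree}, choose a nonzero class $v_\alpha\in H^3(G_\alpha;\Fb_2)$ for each $\alpha$. Let $t$ generate $H^1(C_2;\Fb_2)$. The cross product $v_\alpha\times t^{n-3}$ is nonzero, and it is represented by an $n$-extension of $(G_\alpha\times C_2)$-modules of cardinality at most $\alpha$. Let $u_\alpha\in H^n(\pi;\Fb_2)$ be its inflation along the retraction $\pi\to G_\alpha\times C_2$. Then $u_\alpha$ is represented by $\kappa$-small $\pi$-modules, so it lifts to the value of $\Ext^n_\Zb(B,A)$ at $c$.

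The restriction of $u_\alpha$ to $G_\beta\times C_2$ is nonzero if and only if $\beta=\alpha$. So the classes $u_\alpha$ are distinct. There are $\kappa$ infinite cardinals below $\kappa$, and hence the value of $\Ext^n_\Zb(B,A)$ at $c$ has at least $\kappa$ elements. But the value at $c$ of a closed type in $\cU$ is $\kappa$-small.
\end{proof}

This completes the proof of Theorem~\ref{thm:size}.

\subsection{Projectivity and Injectivity}

We give two further applications, which answer Questions~2--4 in the introduction of~\cite{CF}. A module is projective in the sense of HoTT if maps out of it merely lift along surjections of modules in the given universe. Injectivity is defined dually. Evaluation at $z$ preserves propositional truncation. So in our models an abelian group is projective or injective in this sense exactly when it is so in every category $\Ab_z$.

Let $I$ be the constant abelian group $\Qb/\Zb$ on $K^\triangleleft$. Then $\Hom(M,I)=\Hom_\pi(M_o,\Qb/\Zb)$. An $n$-extension of $\Zb$ by $\Qb/\Zb$ over $\pi$ lifts to an $n$-extension of $B$ by $I$: apply $j_!$ and push out along $j_!(\Qb/\Zb)\to I$.

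\begin{proposition}\label{prop:proj}
In the model of Proposition~\ref{prop:dependence}, the group $B$ is projective and the group $I$ is injective with respect to $\cU$. Neither statement holds with respect to $\cU'$.
\end{proposition}

\begin{proof}
For $z\in L$, the category $\Ab_z$ consists of the $\kappa$-small abelian groups, and $B$ and $I$ become $\Zb$ and $\Qb/\Zb$. In $\Ab_c$ all actions are trivial, so $\Hom(B,-)$ and $\Hom(-,I)$ are exact. With respect to $\cU'$, the value of $\Ext^2_\Zb(B,I)$ at $c$ maps onto $H^2(\Alt(\kappa);\Qb/\Zb)$. This group is $\Zb/2$ by Lemma~\ref{lem:alt} and the Hurewicz theorem.
\end{proof}

\begin{proposition}\label{prop:onetopos}
The interpretations of projectivity, of injectivity, and of $\Ext^n_\Zb$ for $n\ge1$ in an $\infty$-topos are not determined by its $1$-topos of $0$-truncated objects.
\end{proposition}

\begin{proof}
For a connected space $K$, let $\cI_K$ have two objects $c$ and $o$, with $\Map(c,o)=K$, no maps from $o$ to $c$, and contractible endomorphism spaces. We use the ordinary universes of $\Fun(\cI_K,\Spc)$. For every $K$, its $0$-truncated objects are the arrows of sets. Take the abelian groups $B=(0\to\Zb)$, $A=(0\to\Fb_2)$ and $I=(\Qb/\Zb=\Qb/\Zb)$. We have $(\cI_K)_{c/}\simeq K^\triangleleft$, and these groups restrict to those of the same names above.

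If $K$ is a point, then $B$ is projective, $I$ is injective and $\Ext^n_\Zb(B,A)$ vanishes. If $K=BC_2$, then the value of $\Ext^n_\Zb(B,A)$ at $c$ maps onto $H^n(C_2;\Fb_2)\ne0$. Likewise, the value of $\Ext^1_\Zb(B,I)$ maps onto $H^1(C_2;\Qb/\Zb)\ne0$. So all three properties fail.
\end{proof}

\section{Conclusion}

We have extended the fibre sequence of extensions to each degree, in both variables and for all abelian categories. For modules, we have found the exact degrees in which the resulting types are provably small.

Theorem~\ref{thm:main} falls short of one natural statement, namely that the $\EE^n$ form a single family over $n:\Nb$. We have neither proved nor refuted this. Our argument does not give it, because the induction in Proposition~\ref{prop:definable} takes place in the metatheory and needs a numeral bounding the truncation level. The same gap between fixed and variable $n$ occurs for semisimplicial types, whose uniform definition in HoTT remains open~\cite{Alt}. By Theorem~\ref{thm:size}, such a family could not in general take values in the universe of the modules.

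\end{document}
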